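\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\ER}{\exists\mathbb R}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{open}[theorem]{Open problem}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Rank Tables and the Hardness of Totally Positive Completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The totally positive completion problem asks for a characterization of the patterns of specified entries for which every partial totally positive matrix has a totally positive completion. We prove that recognizing these patterns is $\Pi_2^p$-hard. Hence, unless $\NP=\coNP$, neither completability nor its failure has efficiently checkable certificates, and no efficiently recognizable list of forbidden subpatterns can describe the completable patterns. We also prove that deciding whether one given partial matrix has a totally positive completion is complete for the existential theory of the reals, even if all specified entries lie in $\{1,2,3,4\}$. Both results come from a construction that joins many small completion problems into a single one.
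\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A real matrix is \emph{totally positive} (TP) if all of its minors are positive. Such matrices occur in approximation theory, probability, combinatorics and representation theory; see \cite{FJ}. A basic question about any class of matrices is when a matrix with some missing entries can be filled in to give a member of the class. This paper is about that question for total positivity.

A \emph{pattern} is a rectangular array in which each position is marked as specified or unspecified. A \emph{partial matrix} assigns real numbers to the specified positions, and a \emph{completion} assigns numbers to the others as well. If there is a TP completion, then every fully specified square submatrix has positive determinant. A partial matrix with this last property is called \emph{partial TP}. A pattern is \emph{TP-completable} if every partial TP matrix with that pattern has a TP completion. The \emph{TP completion problem} is to characterize the TP-completable patterns and, for the other patterns, to find the extra conditions that the specified entries must satisfy \cite[Ch.~9]{FJ}.

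The model for an answer is the theorem of Grone, Johnson, S\'a and Wolkowicz on positive definite matrices: a symmetric pattern with specified diagonal is completable exactly when its graph is chordal \cite{GJSW}. The search for an analog in total positivity goes back to Johnson, Kroschel and Lundquist, who studied totally nonnegative completions of such patterns \cite{JKL}. Fallat, Johnson and Smith showed that an $m\times n$ pattern with $m,n\ge4$ and one unspecified position $(s,t)$ is TP-completable if and only if $s+t\le4$ or $s+t\ge m+n-2$ \cite{FJS}. Johnson and Smith proved that a new line can be inserted anywhere in a TP matrix \cite{JS}, and Johnson and Allen treated insertions with two prescribed entries \cite{JA}. Carter and Johnson classified the $4\times4$ patterns by a list of obstructions, extending work on three rows \cite{CJ}. If only the minors of size at most two are required to be positive, the constraints become linear after taking logarithms, and Johnson and Nasserasr related them to the Bruhat order \cite{JN}. No general characterization has been found, and we are not aware of an earlier hardness result.

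We show that the problem has no answer of the kind known for positive definite matrices, unless $\NP=\coNP$. Recall that the class $\Pi_2^p$, at the second level of the polynomial hierarchy, contains both $\NP$ and $\coNP$.

\begin{theorem}\label{thm:pattern}
Deciding whether a pattern is TP-completable is $\Pi_2^p$-hard.
\end{theorem}

\begin{cor}\label{cor:nochar}
Unless $\NP=\coNP$, the set of TP-completable patterns is neither in $\NP$ nor in $\coNP$. In particular, it is then not the set of patterns that avoid a family of forbidden subpatterns, for any finite or infinite family that can be recognized in polynomial time.
\end{cor}

For individual partial matrices we determine the complexity exactly. The class $\ER$ consists of the problems that reduce in polynomial time to the solvability of a system of polynomial equations and inequalities over $\R$.

\begin{theorem}\label{thm:matrix}
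Deciding whether a rational partial matrix has a TP completion is $\ER$-complete. This remains true for partial TP matrices whose specified entries lie in $\{1,2,3,4\}$.
\end{theorem}

The difficulty in any reduction is that entries of a TP matrix interact through minors of every size. We place small matrices, called tiles, in disjoint rows and columns, and multiply the other entries by powers of a large parameter. The rank tables of permutations show that the leading coefficient of each contiguous minor then factors, so only the minors inside the tiles matter. A few extra lines, with two specified entries each, impose chosen inequalities between entries of different tiles. These lines create no new fully specified minors of size greater than one. For this reason we can analyze the construction for \emph{all} values of the specified entries, as Theorem~\ref{thm:pattern} requires.

Section~\ref{sec:background} collects the known results that we use. Section~\ref{sec:tools} develops two tools for building TP matrices, and Section~\ref{sec:networks} uses them to turn a network of tiles into one pattern. In Section~\ref{sec:tiles} we describe the tiles. Theorems~\ref{thm:pattern} and~\ref{thm:matrix} are proved in Sections~\ref{sec:pattern} and~\ref{sec:matrix}. We close with some questions in Section~\ref{sec:final}.

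\section{Background}\label{sec:background}

Write $[k]=\{1,\dots,k\}$. A \emph{line} of a matrix is a row or a column. The entry of $A$ in position $e$ is denoted by $a_e$. In displayed patterns, $*$ marks a specified position and $?$ an unspecified one.

\subsection{Total positivity}

A submatrix or minor is \emph{contiguous} if it uses consecutive rows and consecutive columns. The first statement below is Fekete's criterion \cite[Ch.~3]{FJ}. The second is the line insertion theorem of Johnson and Smith \cite{JS}; see also \cite[Ch.~9]{FJ}.

\begin{theorem}\label{thm:fekete}
A matrix is TP if all of its contiguous minors are positive.
\end{theorem}

\begin{theorem}\label{thm:insertion}
One can insert a row between any two consecutive rows of a TP matrix, or before the first row, or after the last row, so that the result is TP. The same holds for columns.
\end{theorem}

We also use the Desnanot--Jacobi identity. Let $\Delta$ be the determinant of a $k\times k$ matrix, $k\ge2$. Let $\Delta_{NW},\Delta_{NE},\Delta_{SW},\Delta_{SE}$ be its four contiguous minors of size $k-1$, and let $\Delta_0$ be its central minor of size $k-2$, where the empty minor is $1$. Then
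\begin{equation}\label{eq:dodgson}
\Delta\,\Delta_0=\Delta_{NW}\Delta_{SE}-\Delta_{NE}\Delta_{SW}.
\end{equation}

\subsection{Rank tables and corner sums}

The \emph{rank table} of a permutation $\sigma$ of $[k]$ is
\[
r_\sigma(p,q)=|\{a\le p:\sigma(a)\le q\}|.
\]
It is the corner sum matrix of the permutation matrix of $\sigma$. See \cite{RR}, and \cite[\S2]{BK} for a recent account that starts from a different corner. Clearly $r_\sigma(p,q)\le\min\{p,q\}=r_{\mathrm{id}}(p,q)$. Moreover, $r_\sigma(p,p)=p$ if and only if $\sigma([p])=[p]$.

The \emph{cell} $(p,q)$ of an array is the set of four positions $\{p,p+1\}\times\{q,q+1\}$. For a real array $h$, put
\[
\partial h(p,q)=h(p,q)+h(p+1,q+1)-h(p,q+1)-h(p+1,q).
\]
For $i\le i'$ and $j\le j'$, telescoping gives
\begin{equation}\label{eq:rectangle}
h(i,j)+h(i',j')-h(i,j')-h(i',j)=\sum_{i\le p<i'}\ \sum_{j\le q<j'}\partial h(p,q).
\end{equation}
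Taking corner sums shows that every function on cells has the form $\partial h$. Adding a constant to a line of $h$ does not change $\partial h$. If $h$ has size $k\times k$, apply \eqref{eq:rectangle} with $i'=j'=k$ and sum over the positions $(a,\sigma(a))$. Comparing with the same sum for the identity gives
\begin{equation}\label{eq:ranktable}
\sum_{a=1}^k h(a,a)-\sum_{a=1}^k h(a,\sigma(a))
=\sum_{1\le p,q<k}\bigl(\min\{p,q\}-r_\sigma(p,q)\bigr)\,\partial h(p,q).
\end{equation}

\subsection{Two complete problems}\label{sub:problems}

All reductions are polynomial-time many-one reductions. It is $\Pi_2^p$-complete to decide the truth of a Boolean sentence
\begin{equation}\label{eq:qbf}
\forall u_1\cdots\forall u_r\ \exists v_1\cdots\exists v_s\ \varphi,
\end{equation}
where $\varphi$ is a conjunction of clauses, each a disjunction of three distinct literals \cite{Stockmeyer,Wrathall}.

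A \emph{simple order type} on $n$ points prescribes an orientation, clockwise or counterclockwise, for every triple. It is \emph{realizable} if there are $n$ points in $\R^2$ with these orientations. Deciding realizability is $\ER$-complete by the work of Mn\"ev \cite{Mnev} and Shor \cite{Shor}; see \cite{Matousek} for an exposition.

\section{Heights and guards}\label{sec:tools}

Our first tool extends several TP submatrices to one TP matrix. Fix pairwise disjoint contiguous subarrays $B_1,\dots,B_m$ of a rectangular array. Call a cell \emph{inner} if it is contained in one of them.

\begin{defin}
A \emph{height} for $B_1,\dots,B_m$ is a real array $h$ that vanishes on every $B_I$ and satisfies $\partial h>0$ on every cell that is not inner.
\end{defin}

Note that $\partial h=0$ on inner cells. The relation between total positivity and arrays with $\partial h\ge0$ is well known; see Gaubert and Niv \cite{GN}. We need the following version of it.

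\begin{lemma}\label{lem:height}
Let $h$ be a height, and let $C$ be a matrix with positive entries whose restriction to each $B_I$ is TP. Then $A(T)=\bigl(c_{ij}T^{h(i,j)}\bigr)$ is TP for all sufficiently large $T$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:fekete}, it suffices to consider one contiguous square submatrix. Number its rows and columns by $[k]$. In the expansion of its determinant, the term of $\sigma$ has $T$-exponent $\sum_a h(a,\sigma(a))$. Every summand on the right of \eqref{eq:ranktable} is nonnegative, so the identity attains the largest exponent.

Cut $[k]$ between $p$ and $p+1$ whenever the cell $(p,p)$ is not inner, and let $K_1,\dots,K_t$ be the resulting intervals. If $\sigma$ attains the largest exponent, then \eqref{eq:ranktable} gives $r_\sigma(p,p)=p$ at every cut. Hence $\sigma$ preserves every $K_s$.

Suppose that $|K_s|\ge2$. The cells $(p,p)$ with $p,p+1\in K_s$ are inner, and consecutive ones share a position. Therefore they all lie in the same $B_I$. Since $B_I$ is a rectangle, it contains $K_s\times K_s$, and $h$ vanishes there. It follows that every permutation preserving all the $K_s$ attains the largest exponent.

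The coefficient of the largest power of $T$ is thus $\prod_s\det C[K_s,K_s]$. Each factor is an entry of $C$ or a minor inside some $B_I$, so the product is positive.
\end{proof}

Our second tool imposes an inequality between two entries of the same line.

\begin{defin}
Let $(u,v)$ be an ordered pair of distinct positions in one row. A \emph{guard} for $(u,v)$ is a new row, placed immediately above that row if $u$ is to the left of $v$, and immediately below it otherwise. The guard has exactly two specified entries: $\alpha>0$ in the column of $u$, and $\beta>0$ in the column of $v$. Its \emph{ratio} is $\mu=\alpha/\beta$. Guards for pairs in one column are defined by transposing.
\end{defin}

In every case, $\alpha a_v-\beta a_u$ is a $2\times2$ minor of the enlarged matrix. Hence every TP completion satisfies
\begin{equation}\label{eq:guard}
a_u<\mu a_v.
\end{equation}
The following converse is a form of the doubly constrained line insertion of Johnson and Allen \cite{JA}. We include the short proof.

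\begin{lemma}\label{lem:guard}
Let $A$ be TP, and place a guard of ratio $\mu$ for $(u,v)$ between two consecutive lines of $A$. Let $u^*$ and $v^*$ be the positions of $A$ directly across the guard from $u$ and $v$. If
\begin{equation}\label{eq:between}
\frac{a_u}{a_v}<\mu<\frac{a_{u^*}}{a_{v^*}},
\end{equation}
then the unspecified entries of the guard can be chosen so that the enlarged matrix is TP.
\end{lemma}

\begin{proof}
We may assume that the guard is a row, lying between the rows $\rho$ and $\rho^*$ of $A$. By Theorem~\ref{thm:insertion}, some row $\rho^\circ$ in that place gives a TP matrix. A minor that uses the new row is linear in that row. It is positive when the row is $\rho^\circ$. When the row is $\rho$ or $\rho^*$, it is either zero or a minor of $A$. So every row $s\rho+t\rho^*+\varepsilon\rho^\circ$ with $s,t\ge0$ and $\varepsilon>0$ gives a TP matrix.

By \eqref{eq:between}, the vector $(\alpha,\beta)$ lies in the interior of the cone in $\R^2$ spanned by $(a_u,a_v)$ and $(a_{u^*},a_{v^*})$. For small $\varepsilon>0$, it stays in this cone after we subtract $\varepsilon$ times the corresponding two entries of $\rho^\circ$. This gives the required $s$ and $t$.
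\end{proof}

\section{Networks of tiles}\label{sec:networks}

The next definition describes the systems that can be encoded in one pattern.

\begin{defin}\label{def:network}
A \emph{tile} is a pattern in which some unspecified positions are designated as \emph{ports}, with at most one port in each row. A \emph{network} consists of tiles $B_1,\dots,B_m$ and a set of ordered pairs of ports, called \emph{links}, such that:
\begin{itemize}
\item the two ports of a link lie in different tiles,
\item each port belongs to at most one link, and
\item any two tiles are joined by at most one link.
\end{itemize}
\emph{Data} for the network consist of a partial TP matrix on each tile and a number $\lambda>0$ for each link. A \emph{solution} is a choice of a TP completion of each tile such that $a_e<\lambda a_{e'}$ for each link $(e,e')$, with its own $\lambda$.
\end{defin}

We associate a pattern $P(\mathcal N)$ with a network $\mathcal N$ in three steps.

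\medskip\noindent\emph{Padding.} In each tile, insert an unspecified row between every two consecutive rows, and add one at the top and one at the bottom. By Theorem~\ref{thm:insertion}, every TP completion of a tile extends to the padded tile. So padding does not affect the existence of solutions. In the rest of this section, all tiles are padded.

\medskip\noindent\emph{The frame.} For $I\in[m]$, put $\xi_I=4(I+2mI^2)$. Since $2\le I+J\le 2m$, the sum $\xi_I+\xi_J$ determines $I+J$ and $I^2+J^2$. Hence the midpoints $(\xi_I+\xi_J)/2$, for $I\le J$, are distinct even integers.

The rows of the frame are the rows of $B_1,\dots,B_m$, in this order. It has three kinds of columns:
\begin{itemize}
\item the columns of each tile $B_I$, all with label $\xi_I$;
\item for each link between $B_I$ and $B_J$, a \emph{link column} with label $(\xi_I+\xi_J)/2$;
\item for each link, a \emph{spacer} whose label is one more than that of the link column.
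\end{itemize}
Sort the columns by label, keeping the columns of each tile in their original order. The tiles are then contiguous subarrays in pairwise disjoint rows and columns. All other positions of the frame are unspecified.

\medskip\noindent\emph{The guards.} Consider a link $(e,e')$ with $e=(i,j)$, $e'=(i',j')$ and link column $l$. Its \emph{relays} are the positions $f=(i,l)$ and $f'=(i',l)$. Insert guards for the three pairs
\begin{equation}\label{eq:pairs}
(e,f),\qquad(f,f'),\qquad(f',e').
\end{equation}
No two rows with ports are adjacent, no two link columns are adjacent, and none of these lines is on the border of the frame. Thus each guard lies between two consecutive lines of the frame, and no two guards lie between the same two lines.

\medskip
The resulting pattern is $P(\mathcal N)$. It can be constructed in polynomial time. If the three guards of a link have ratios $\mu_1,\mu_2,\mu_3$, we assign the number $\lambda=\mu_1\mu_2\mu_3$ to the link. Every choice of positive numbers $\lambda$ arises in this way, and $\lambda=1$ arises when all six guard entries are $1$.

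The labels were chosen to make the following lemma true. Its proof is related to the correspondence between equal entries of TP matrices and point--line incidences in \cite{FFJM}.

\begin{lemma}\label{lem:frame}
The frame has a height for $B_1,\dots,B_m$ that vanishes at all relays.
\end{lemma}

\begin{proof}
Take an array $g$ with $\partial g=0$ on inner cells and $\partial g=1$ on all other cells. By \eqref{eq:rectangle}, the restriction of $g$ to a tile is a function of the row plus a function of the column. The tiles occupy disjoint rows and columns. So, after adding constants to lines, we may assume that $g$ vanishes on all tiles.

Put $X_i=\xi_I$ for each row $i$ of $B_I$. For a column $j$ that is not a link column, let $Y_j$ be its label. For small $\varepsilon>0$, set
\[
h(i,j)=\varepsilon g(i,j)-(X_i-Y_j)^2,
\]
where the values $Y_l$ at link columns are still to be chosen. If the relays in column $l$ lie in rows $i$ and $i'$, then
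\[
h(i',l)-h(i,l)=\varepsilon\bigl(g(i',l)-g(i,l)\bigr)+(X_{i'}-X_i)(2Y_l-X_i-X_{i'}).
\]
Since $X_i\ne X_{i'}$, there is a unique $Y_l$ for which this is zero. It tends to the label of $l$ as $\varepsilon\to0$. No other column has that label, so $(Y_j)$ is weakly increasing when $\varepsilon$ is small. Therefore
\[
\partial h(p,q)=\varepsilon\,\partial g(p,q)+2(X_{p+1}-X_p)(Y_{q+1}-Y_q)
\]
is positive on every cell that is not inner. Also, $h$ vanishes on the tiles. Finally, subtract from each link column the common value of $h$ at its two relays.
\end{proof}

\begin{theorem}\label{thm:assembly}
Let $A$ be a partial matrix with pattern $P(\mathcal N)$ and positive specified entries.
\begin{enumerate}
\item Every fully specified square submatrix of size at least two lies in a tile. Hence $A$ is partial TP if and only if its restriction to each tile is partial TP.
\item If $A$ is partial TP, then $A$ has a TP completion if and only if $\mathcal N$ has a solution for the corresponding data. Every TP completion restricts to a solution.
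\end{enumerate}
\end{theorem}

\begin{proof}
For (1), use the notation of \eqref{eq:pairs}. Column $l$ is specified only in the two guard rows of its link. One of these rows is specified in columns $j,l$, the other in columns $j',l$, and $j\ne j'$. So no guard row meets a fully specified $2\times2$ submatrix. The guard column is specified in rows $i$ and $i'$. These rows lie in different tiles and are used by no other link, so no other column is specified in both. Thus a fully specified square submatrix of size at least two lies in the frame. As the tiles occupy disjoint rows and columns, it lies in one tile.

For (2), a TP completion of $A$ is TP on each tile. By \eqref{eq:guard}, it satisfies
\begin{equation}\label{eq:three}
a_e<\mu_1a_f,\qquad a_f<\mu_2a_{f'},\qquad a_{f'}<\mu_3a_{e'}
\end{equation}
for each link. Hence $a_e<\lambda a_{e'}$, and we have a solution.

Conversely, take a solution and enter it into the tiles of the frame. Since $a_e<\mu_1\mu_2\mu_3a_{e'}$, we can choose positive values at the relays that satisfy \eqref{eq:three}. Put $1$ in every other position of the frame, and call the result $C$. Take $h$ from Lemma~\ref{lem:frame}. By Lemma~\ref{lem:height}, the matrix $A(T)=(c_{ij}T^{h(i,j)})$ is TP for large $T$. It agrees with $C$ on the tiles and at the relays.

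It remains to fill in the guards. Let $(u,v)$ be one of the pairs in \eqref{eq:pairs}. The first inequality in \eqref{eq:between} holds for $A(T)$ by \eqref{eq:three}. By the placement of the guard, $u^*$ and $v$ form the main diagonal of the $2\times2$ submatrix on $u,v,u^*,v^*$. We have $h(u)=h(v)=0$. So, by \eqref{eq:rectangle}, $h(u^*)-h(v^*)$ is the sum of $\partial h$ over the cells of the rectangle with these four corners. At least one of these cells meets a link column and is therefore not inner. Hence $h(u^*)>h(v^*)$, and $a_{u^*}/a_{v^*}\to\infty$ as $T\to\infty$.

Fix $T$ so large that $A(T)$ is TP and \eqref{eq:between} holds for all guards. Insert the guards one at a time using Lemma~\ref{lem:guard}. An insertion changes no existing entry, and it does not separate the two lines of the frame surrounding any other guard. So the lemma applies at each step, and the final matrix is a TP completion of $A$.
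\end{proof}

\section{A catalog of tiles}\label{sec:tiles}

From now on we describe tiles without their padding. Given a partial TP matrix on a tile, a tuple of positive port values is \emph{admissible} if it occurs in some TP completion of the tile.

\subsection{Chains and products}

A \emph{chain tile} has two columns. The first is specified, with entries $c_1,\dots,c_d>0$, and the second consists of ports $z_1,\dots,z_d$. Positive port values are admissible exactly when
\begin{equation}\label{eq:chain}
z_1/c_1<z_2/c_2<\dots<z_d/c_d.
\end{equation}

The inequality in the next lemma is one of the Bruhat inequalities of \cite{JN}.

\begin{lemma}\label{lem:product}
For positive $d_1,d_2,d_3,y_1,y_2,y_3$, the partial matrix
\begin{equation}\label{eq:product}
\begin{bmatrix}d_1&y_1&?\\?&d_2&y_2\\y_3&?&d_3\end{bmatrix}
\end{equation}
has a TP completion if and only if $y_1y_2y_3<d_1d_2d_3$.
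\end{lemma}

\begin{proof}
For necessity, multiply $d_1d_2>y_1a_{21}$ and $a_{21}d_3>y_2y_3$. For sufficiency, define $\theta\in(0,1)$ by $\theta^6=y_1y_2y_3/(d_1d_2d_3)$. The matrix $(\theta^{(i-j)^2})$ is TP, since it is a positive rescaling of the Vandermonde matrix $(\theta^{-2ij})$. For this matrix, the ratio $a_{12}a_{23}a_{31}/(a_{11}a_{22}a_{33})$ equals $\theta^6$, and the ratio is unchanged by scaling lines. The six given positions form a cycle in the bipartite graph of rows and columns. We can scale lines by positive factors so that five of the six entries take their prescribed values, and then the sixth does too.
\end{proof}

\begin{example}
If all six entries in \eqref{eq:product} equal $1$, the partial matrix is partial TP but has no TP completion. So this pattern is not TP-completable.
\end{example}

A \emph{product tile} is obtained from \eqref{eq:product} by specifying one of the triples $(d_1,d_2,d_3)$, $(y_1,y_2,y_3)$ and making the other triple the ports. Any positive values of the specified entries give a partial TP matrix.

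\subsection{Switches}

The \emph{switch} and the \emph{double switch} are the tiles
\[
\begin{bmatrix}*&*&q\\ *&*&*\\ p&*&*\end{bmatrix}
\qquad\text{and}\qquad
\begin{bmatrix}
?&?&*&*&q\\
?&?&*&*&*\\
{*}&*&t&*&*\\
{*}&*&*&?&?\\
p&*&*&?&?
\end{bmatrix}.
\]
Both have ports $p$ and $q$. The position $t$ is unspecified but is not a port. The double switch consists of a lower left switch and an upper right switch that share only $t$. Each fully specified square submatrix lies in one of these two switches, so their partial TP data can be chosen independently.

Fix partial TP data on one of these tiles. Call a port \emph{free} if, for some fixed value of the other port, all of its sufficiently small positive values are admissible.

\begin{lemma}\label{lem:switch}
For all partial TP data on a switch, both ports are free. There are partial TP data for which every admissible pair satisfies $\max\{p,q\}>1$.
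\end{lemma}

\begin{proof}
The fully specified minors of size two are $\Delta_{NW}$ and $\Delta_{SE}$. Define the positive numbers
\[
\bar p=\frac{a_{21}a_{32}}{a_{22}},\qquad
\bar q=\frac{a_{12}a_{23}}{a_{22}},\qquad
\kappa=\frac{\Delta_{NW}\Delta_{SE}}{a_{22}^2}.
\]
Then $\Delta_{SW}=a_{22}(\bar p-p)$ and $\Delta_{NE}=a_{22}(\bar q-q)$. By Theorem~\ref{thm:fekete} and \eqref{eq:dodgson}, the pair $(p,q)$ is admissible if and only if
\begin{equation}\label{eq:switch}
0<p<\bar p,\qquad0<q<\bar q,\qquad(\bar p-p)(\bar q-q)<\kappa.
\end{equation}
If $q$ is slightly below $\bar q$, then every $p\in(0,\bar p)$ is allowed. So $p$ is free, and by symmetry so is $q$.

Every positive triple $(\bar p,\bar q,\kappa)$ occurs, as shown by
\[
\begin{bmatrix}\bar p+\kappa&1&q\\ \bar p&1&\bar q\\ p&1&\bar q+1\end{bmatrix}.
\]
For the triple $(2,2,1)$, condition \eqref{eq:switch} fails whenever $p,q\le1$.
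\end{proof}

In a switch, we may choose which port is small when we complete the matrix. In a double switch, the specified entries can make this choice for us.

\begin{lemma}\label{lem:double}
For all partial TP data on a double switch, at least one port is free. For either port, there are partial TP data for which that port exceeds $1$ in every admissible pair.
\end{lemma}

\begin{proof}
We first show that if $p,t,q$ make both switches TP, then the other eight entries can be filled in to give a TP matrix. Fill them in the order
\[
(4,4),\ (4,5),\ (5,4),\ (5,5),\ (2,2),\ (2,1),\ (1,2),\ (1,1).
\]
A contiguous square submatrix that avoids these positions lies in one of the switches. In any other contiguous square submatrix, the last entry to be filled is the top left or bottom right corner. The cofactor of that entry is $1$ or a contiguous minor completed at an earlier stage. By induction, we can choose each entry so large that all contiguous minors completed at its step are positive. Theorem~\ref{thm:fekete} proves the claim.

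Let the lower left switch have parameters $(\bar p,t_1,\kappa_1)$, and let the upper right switch have parameters $(t_2,\bar q,\kappa_2)$. These six positive numbers can be prescribed arbitrarily. By \eqref{eq:switch}, the pair $(p,q)$ is admissible if and only if $0<p<\bar p$, $0<q<\bar q$, and some $t$ satisfies
\[
0<t<\min\{t_1,t_2\},\qquad(\bar p-p)(t_1-t)<\kappa_1,\qquad(t_2-t)(\bar q-q)<\kappa_2.
\]
Suppose that $t_1\le t_2$. Choose $t\in(0,t_1)$ with $\bar p(t_1-t)<\kappa_1$, and then choose $q$ slightly below $\bar q$. Every $p\in(0,\bar p)$ is now allowed, so $p$ is free. If $t_2\le t_1$, the same argument shows that $q$ is free.

Finally, take $t_1=1$, $t_2=\bar q=2$ and $\kappa_2=1$. Then $t_2-t>1$, so $2-q<1$ and $q>1$. The symmetric choice forces $p>1$.
\end{proof}

\subsection{Means}

The two \emph{mean tiles} have ports $x,y,z$, and we use them only with the data
\[
M^+=\begin{bmatrix}x&2&1\\y&3&2\\z&4&3\end{bmatrix},\qquad
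M^-=\begin{bmatrix}3&x&1\\2&y&2\\1&z&3\end{bmatrix}.
\]
Both are partial TP.

\begin{lemma}\label{lem:mean}
Admissible values satisfy $x+z>2y$ for $M^+$, and $x+z<2y$ for $M^-$. Conversely, values in $(0.9,1.1)$ that satisfy the respective inequality are admissible.
\end{lemma}

\begin{proof}
We have $\det M^+=x-2y+z$ and $\det M^-=4(2y-x-z)$. The contiguous minors of size two are $3x-2y$, $4y-3z$, $1$, $1$ for $M^+$, and $3y-2x$, $2x-y$, $2z-y$, $3y-2z$ for $M^-$. They are all positive in the given range, so Theorem~\ref{thm:fekete} applies.
\end{proof}

\section{Hardness for patterns}\label{sec:pattern}

By Theorem~\ref{thm:assembly}, the pattern $P(\mathcal N)$ is TP-completable if and only if $\mathcal N$ has a solution for all data. We let the data play the role of the universal variables in \eqref{eq:qbf}, and the solution that of the existential variables. A small port value will stand for a true literal.

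\begin{proof}[Proof of Theorem~\ref{thm:pattern}]
Given a sentence \eqref{eq:qbf}, form a network $\mathcal N$ with the following tiles and links.
\begin{itemize}
\item Take a double switch for each universal variable and a switch for each existential variable. Assign its two ports to the two literals of the variable. Write $b_\omega$ for the port of the literal $\omega$.
\item For each clause, take a product tile with specified diagonal. Assign its ports $y_1,y_2,y_3$ to the three literals of the clause.
\item For each literal $\omega$ that occurs in $d$ clauses, take a chain tile with ports $z_1,\dots,z_{d+1}$. Add the link $(b_\omega,z_1)$. For $1\le i\le d$, add the link $(z_{i+1},y)$, where $y$ is the port assigned to $\omega$ in the $i$-th clause containing it.
\end{itemize}
The literals of a clause are distinct, so the conditions of Definition~\ref{def:network} hold. We claim that $\mathcal N$ has a solution for all data if and only if the sentence is true.

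Suppose that the sentence is true, and fix arbitrary data. By Lemma~\ref{lem:double}, each double switch has a free port. Choose one and declare its literal true. This assigns truth values to the universal variables, and we extend the assignment so that $\varphi$ holds. By Lemma~\ref{lem:switch}, the ports of the true existential literals are also free. Hence there are fixed values of $b_\omega$ for the false literals such that, for all small $\delta>0$, setting $b_\omega=\delta$ for the true literals is admissible in every variable tile.

For each literal $\omega$, consider the inequalities \eqref{eq:chain} of its chain tile and those of the links at that tile. They can be satisfied by choosing $z_1,z_2,\dots$, and then the clause ports assigned to $\omega$, successively large enough. The inequalities are homogeneous. So we may take each of these values to be $b_\omega$ times a positive constant that does not depend on $\delta$.

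Every clause contains a true literal. Therefore the product $y_1y_2y_3$ in every clause tile tends to $0$ with $\delta$. By Lemma~\ref{lem:product}, the values in the clause tiles are admissible for small $\delta$, and we have a solution.

Now suppose that the sentence is false. Fix an assignment of the universal variables that has no satisfying extension. On each double switch, use Lemma~\ref{lem:double} to choose data that force the port of the false literal to exceed $1$. On each switch, use Lemma~\ref{lem:switch} to choose data that force some port to exceed $1$. Let all specified entries of the other tiles, and all numbers $\lambda$, equal $1$.

Assume that there is a solution. Give each existential variable a truth value for which the port of its false literal exceeds $1$. Then $b_\omega>1$ for every false literal $\omega$. Some clause has three false literals. By the links and \eqref{eq:chain}, the three ports of its tile all exceed $1$. This contradicts the inequality $y_1y_2y_3<1$ from Lemma~\ref{lem:product}.

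Thus $P(\mathcal N)$ is TP-completable if and only if the sentence is true. The construction takes polynomial time.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nochar}]
By Theorem~\ref{thm:pattern}, the problem is both $\NP$-hard and $\coNP$-hard. So membership in either class would give $\NP=\coNP$. A characterization by a polynomial-time recognizable family of forbidden subpatterns, contiguous or not, would put the problem in $\coNP$: the rows and columns of a forbidden subpattern would certify that a pattern is not completable.
\end{proof}

\section{Hardness for partial matrices}\label{sec:matrix}

Call an inequality \emph{elementary} if it has one of the forms
\[
xy>1,\quad xy<1,\quad xyz>1,\quad xyz<1,\quad x+z>2y,\quad x+z<2y,
\]
with distinct variables. Each form is represented by a tile with specified entries in $\{1,2,3,4\}$. For the first two we use $\left[\begin{smallmatrix}x&1\\1&y\end{smallmatrix}\right]$ and $\left[\begin{smallmatrix}1&x\\y&1\end{smallmatrix}\right]$. For the next two we use product tiles with specified entries $1$, and for the last two we use the mean tiles. In each case, admissible values satisfy the inequality, and the converse holds for values in $(0.9,1.1)$.

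\begin{lemma}\label{lem:system}
From a system of elementary inequalities, one can construct in polynomial time a partial TP matrix $A$, with specified entries in $\{1,2,3,4\}$, that has the following properties.
\begin{enumerate}
\item If the system has a solution with all values in $(0.9,1.1)$, then $A$ has a TP completion.
\item If $A$ has a TP completion, then the system has a positive solution whose values are entries of that completion.
\end{enumerate}
The number of lines of $A$ is linear in the number of inequalities.
\end{lemma}

\begin{proof}
Take one tile for each inequality. For each variable $v$, take a chain tile with specified entries $1$ and one port $z_i$ for each occurrence of $v$. List first the occurrences on the larger side of an inequality, and then those on the smaller side. Let $e_i$ be the port of the $i$-th occurrence in its inequality tile. Add the link $(e_i,z_i)$ for an occurrence on the larger side, and $(z_i,e_i)$ for an occurrence on the smaller side. Let $A$ be the partial matrix of this network with all guard entries equal to $1$, so that every $\lambda$ is $1$. By Theorem~\ref{thm:assembly}, $A$ is partial TP, and it suffices to consider solutions of the network.

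For (1), give the ports $z_i$ increasing values very close to $v$. Give each $e_i$ a value slightly below or slightly above $z_i$, as its link requires. The inequalities of the system are strict, so they still hold for these values, and every tile is admissible.

For (2), define $v$ to be the last $z_i$ that belongs to an occurrence on a larger side, or $z_1$ if there is none. Then $e_i<v$ for occurrences on the larger side, and $e_i>v$ for occurrences on the smaller side. Both sides of an elementary inequality are nondecreasing in positive variables. So each inequality remains true when its port values are replaced by the values of the variables.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
For membership in $\ER$, introduce a variable for every contiguous minor. Require that all variables are positive, that the specified entries have their given values, and that \eqref{eq:dodgson} holds for every contiguous square submatrix of size at least two. By induction on the size, these conditions force each variable to equal the minor it represents. By Theorem~\ref{thm:fekete}, this system of polynomial size is solvable exactly when there is a TP completion.

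For hardness, take a simple order type on $n\ge3$ points, with unknown coordinates $(x_i,y_i)$. Order each triple $(i,j,k)$ so that its prescribed orientation is counterclockwise. The condition on this triple is
\begin{equation}\label{eq:orientation}
x_iy_j+x_jy_k+x_ky_i>x_jy_i+x_ky_j+x_iy_k.
\end{equation}
Denote the three products on the left by $P_1,P_2,P_3$ and those on the right by $Q_1,Q_2,Q_3$. Using new auxiliary variables for each triple, replace \eqref{eq:orientation} by the elementary inequalities
\begin{gather*}
P_tv_t>1,\qquad m_tv_t<1,\qquad Q_tv'_t<1,\qquad m'_tv'_t>1\qquad(t=1,2,3),\\
m_1+m_2>2s_1,\qquad m_3+u>2s_2,\qquad s_1+s_2>2w,\\
m'_1+m'_2<2s'_1,\qquad m'_3+u<2s'_2,\qquad s'_1+s'_2<2w.
\end{gather*}
In a positive solution we have $m_t<P_t$ and $m'_t>Q_t$, so
\[
P_1+P_2+P_3+u>4w>Q_1+Q_2+Q_3+u.
\]
Thus every positive solution gives a realization.

Conversely, suppose that the order type is realizable. After shrinking and translating, we may assume that all coordinates lie in $(0.99,1.01)$. For each triple, set $u=1$ and choose $w$ strictly between $(Q_1+Q_2+Q_3+1)/4$ and $(P_1+P_2+P_3+1)/4$. Take $m_t<1/v_t<P_t$ and $m'_t>1/v'_t>Q_t$, with very small differences. Take $s_1,s_2$ slightly below their upper bounds and $s'_1,s'_2$ slightly above their lower bounds. This gives a solution with all values in $(0.9,1.1)$.

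Hence the partial matrix given by Lemma~\ref{lem:system} has a TP completion if and only if the order type is realizable.
\end{proof}

The reduction also has an unconditional consequence. Total positivity is an open condition, so a rational partial matrix with a TP completion has a rational one. Such a completion may have to be very long.

\begin{cor}
There are a constant $c>0$ and, for arbitrarily large $N$, partial matrices with at most $N$ lines and specified entries in $\{1,2,3,4\}$ such that TP completions exist, but every rational TP completion needs at least $2^{cN^{1/3}}$ binary digits.
\end{cor}

\begin{proof}
Goodman, Pollack and Sturmfels \cite{GPS} constructed realizable simple order types on $n$ points for which every realization with integer coordinates needs $2^{\Omega(n)}$ digits. Clearing denominators gives a bound of the same form for rational coordinates. The partial matrix constructed above has $O(n^3)$ lines. By Lemma~\ref{lem:system}(2), each of its TP completions contains the coordinates of a realization among its entries.
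\end{proof}

\section{Final remarks}\label{sec:final}

\subsection*{Minors of bounded size}

A matrix is $\mathrm{TP}_k$ if its minors of size at most $k$ are positive. Theorems~\ref{thm:pattern} and~\ref{thm:matrix} also hold for $\mathrm{TP}_k$, for every fixed $k\ge3$. Indeed, our patterns have no fully specified minor of size three, so being partial $\mathrm{TP}_k$ is the same as being partial TP. The link inequalities and the admissibility of the port values in each tile follow from minors of size at most three. So, for these patterns, a $\mathrm{TP}_3$ completion exists only if a TP completion does.

\subsection*{The exact complexity for patterns}

A pattern is TP-completable if, for all real data, there exists either a nonpositive specified minor or a TP completion. This is a sentence of polynomial length with two blocks of real quantifiers. The problem therefore lies in the class $\forall\exists\R$, and hence in $\mathsf{PSPACE}$ \cite{Renegar}. We have not closed the gap between this bound and Theorem~\ref{thm:pattern}.

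\begin{open}
Is recognizing TP-completable patterns complete for $\forall\exists\R$?
\end{open}

\subsection*{Restricted patterns}

Our patterns are sparse, and they have many rows and many columns. A good characterization may still exist for natural subfamilies.

\begin{open}
Can TP-completability be decided in polynomial time for patterns with a fixed number of rows? What about symmetric patterns with specified diagonal?
\end{open}

\end{document}
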